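\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

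\title{Joint Estimation of Selection and Mutation in Wright--Fisher Diffusions
over the Whole Ergodic Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of all mutation and selection parameters from one path of a
Wright--Fisher diffusion with $K\ge2$ alleles, observed continuously on $[0,T]$. For two
alleles and known mutation rates, Sant, Jenkins, Koskela and Span\`o showed that the
maximum likelihood and Bayesian estimators of selection are uniformly consistent,
asymptotically normal and efficient, and that their moments converge. We prove these
statements for the full parameter vector and for all positive mutation rates. The
convergence is uniform on every compact set, including sets that cross a threshold
$\theta_i=1$, where the Fisher information becomes infinite and the model ceases to be
dominated. We also find the exact scale of the error. Within distance $O(1/T)$ of the
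threshold a mutation rate is learned at rate $T$, and the limit law is expressed through
a Brownian passage time. At this finer scale neither estimator is efficient. Their
maximal excess risk over the Cram\'er--Rao value is $3$, the optimal value is $2$, and an
explicit correction attains it.
\end{abstract}

\section{Introduction}

The frequency of one of two alleles in a large haploid population is commonly modelled
by the Wright--Fisher diffusion
\begin{equation}\label{WF2}
dX_t=\tfrac12\{sX_t(1-X_t)+\theta_1(1-X_t)-\theta_2X_t\}\,dt+\sqrt{X_t(1-X_t)}\,dW_t ,
\end{equation}
with selection parameter $s$ and mutation parameters $\theta_1,\theta_2$. Any sample of
allele frequencies taken during $[0,T]$ carries at most the information in the complete
path. The accuracy attainable from that path is therefore the benchmark for methods
based on genetic time series.

Watterson \cite{Wat} studied the estimation of $s$ without mutation. Sant, Jenkins,
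Koskela and Span\`o \cite{SJKS} treated \emph{known} $\theta_1,\theta_2>0$, with $s$ in a
bounded set. Their main theorem says that the maximum likelihood (ML) and Bayesian
estimators of $s$ are consistent and asymptotically normal with convergent moments,
uniformly on compact sets, and that they are asymptotically efficient. They also proved
uniform local asymptotic normality (LAN) in all three parameters when
$\theta_1,\theta_2>1$. They left open the extension of their main theorem to unknown
mutation rates, even in that range. The obstacle is that the information involves the
functions $(1-x)/x$ and $x/(1-x)$, which have only finitely many stationary moments. This
blocks their verification of the Ibragimov--Has'minskii conditions \cite{IH,Kut}.

The closest later work is by Jenkins \cite{Jen}. He determined the separating times of
the path measures and derived the joint ML estimator, adjusted for the fact that a
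mutation rate is revealed when the path hits the corresponding boundary. For the problem
of estimating the two mutation rates he proved strong consistency and, in certain
submodels, a central limit theorem. A similar explosion of information occurs for
recombination \cite{GJ}. For the Cox--Ingersoll--Ross process, whose boundary behaviour
is the same, ML estimation was analysed by Overbeck \cite{Ove} and by Ben Alaya and
Kebaier \cite{BK12,BK13}. In particular, the rate $T$ and a passage-time limit are known
for that process at a fixed parameter on the threshold. See \cite{Ning} for recent work
on discrete observations above the threshold.

In this article we solve the joint problem for all positive mutation rates. We allow any
number of alleles, any polynomial fitness potential and an unbounded parameter set.
Theorem~\ref{main} gives every conclusion of the main theorem of \cite{SJKS} for the full
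parameter vector, uniformly on arbitrary compact sets. The limiting covariance is the
continuous extension of the inverse Fisher information. The range cannot be enlarged:
when a mutation rate in \eqref{WF2} vanishes, different values of $s$ give equivalent laws
on the infinite time horizon \cite[Table~1]{Jen}, so no estimator is consistent.

The scale $\sqrt T$ does not resolve the error in $\theta_i$ when $\theta_i\le1$, so we go
further. Theorem~\ref{sharp} describes the transition from a Gaussian error of order
$\sqrt{(\theta_i-1)/T}$, through a non-Gaussian error of order $1/T$, to exact recovery.
Theorem~\ref{regret} shows that efficiency of the ML and Bayesian estimators \emph{fails}
at rate $T$. It also gives the optimal constant and an estimator that attains it.

The proofs avoid positive moments of the singular part of the information. The logarithm
of an allele frequency is, up to a regular additive functional, a Brownian motion with
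drift $\theta_i-1$ whose clock is the observed information. This is the familiar Lamperti
time change for Bessel processes \cite[Chapter~XI]{RY}. We use it to show that the
observed information has all \emph{negative} moments and that the self-normalised score
has all moments, uniformly across the threshold. As the log-likelihood is quadratic,
these two facts control both estimators.

Section~\ref{sec2} sets up the model and studies its likelihood ratios.
Section~\ref{sec3} treats the ML and Bayesian estimators, and Section~\ref{sec4} treats
efficiency at the threshold. Section~\ref{sec5} is a short discussion. The proofs of
Theorems~\ref{erg} and~\ref{mom} are in Appendices~\ref{appA} and~\ref{appB}.

\section{Uniform ergodicity and likelihood ratios}\label{sec2}

Let $K\ge2$, $\Delta=\{x\in[0,1]^K:\sum_i x_i=1\}$ and $\Delta^\circ=\Delta\cap(0,1)^K$.
Fix $m\ge1$ polynomials $\psi_1,\dots,\psi_m$ such that $1,\psi_1,\dots,\psi_m$ are
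linearly independent on $\Delta$, and put $d=K+m$. The parameter is
\[
\vt=(\theta_1,\dots,\theta_K,s_1,\dots,s_m)\in\Theta_0:=(0,\infty)^K\times\RR^m .
\]
The index $i$ always refers to a mutation coordinate, so $i\le K$. Write
$\theta_\bullet=\sum_i\theta_i$, $V_s=\sum_k s_k\psi_k$ and $a(x)=\diag(x)-xx^\top$. The
Wright--Fisher diffusion $X$ on $\Delta$ has generator
\[
\mathcal Lf=\tfrac12\tr(a\nabla^2f)+\mu(\vt,\cdot)\cdot\nabla f,\qquad
\mu(\vt,x)=\tfrac12\{\theta-\theta_\bullet x+a(x)\nabla V_s(x)\}.
\]
Its martingale problem is well posed \cite[Theorem~8.2.8]{EK}. We write $\PP^\vt_x$ and
$\PP^\vt_\nu$ for its law from a point $x$ or a distribution $\nu$. The invariant law is
given by Wright's formula $\pi_\vt(dx)\propto e^{V_s(x)}\Dir_\theta(dx)$, where
$\Dir_\theta$ is the Dirichlet law. The choice $K=2$, $\psi_1=x_1$ gives \eqref{WF2} for
$X_1$, and quadratic $\psi_k$ give general diploid selection.

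Put $\phi=(\log x_1,\dots,\log x_K,\psi_1,\dots,\psi_m)$, so that
$\mu(\vt,\cdot)=\frac12a\nabla(\vt\cdot\phi)$ on $\Delta^\circ$. Define
\[
\gamma_{jk}=\tfrac14\nabla\phi_j^\top a\nabla\phi_k,\qquad
J(t)=\int_0^t\gamma(X(u))\,du,\qquad I(\vt)=\pi_\vt(\gamma).
\]
These last two matrices are the observed and the Fisher information. We have
$\gamma_{ii}(x)=(1-x_i)/(4x_i)$, and \emph{every other entry of $\gamma$ is a polynomial}.
Thus $I_{ii}(\vt)<\infty$ exactly when $\theta_i>1$, and all other entries of $I$ are
finite and continuous on $\Theta_0$. The matrix $Q(x)=x_1\cdots x_K\,\gamma(x)$ is
polynomial and satisfies $0\le Q\le\gamma$ on $\Delta^\circ$ in the sense of quadratic
forms. Let $\lambda_T$ be the least eigenvalue of $\int_0^TQ(X(t))\,dt$.

Throughout, $\cK$ is a compact set of parameters. The positive constants $c,C$ may depend
on $\cK$ and on other fixed data, but not on $T$, on $\vt\in\cK$ or on the starting point.
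A random variable depending on $T$ and $\vt$ has \emph{bounded moments} if, for every $p$,
its $p$th absolute moment is at most some such $C$ for all $T\ge T_p(\cK)$. Sums and
products preserve this property.

\begin{thm}\label{erg}
The following hold for all $\vt\in\cK$, $x\in\Delta$ and $T\ge1$.
\begin{enumerate}[(a)]
\item $c\,\pi_\vt\le\PP^\vt_x(X(T)\in\cdot\,)\le C\pi_\vt$. In particular
$\PP^\vt_x(X_i(T)\le e^{-y})\le Ce^{-cy}$ for $y\ge0$.
\item For measurable $f$ with $|f|\le1$ and for $y\ge0$,
\[
\PP^\vt_x\Big(\Big|\int_0^Tf(X(t))\,dt-T\pi_\vt(f)\Big|\ge y\Big)\le Ce^{-cy^2/T}.
\]
\item $\pi_\vt(Q)\ge c\,\Id$. For $T\ge d+1$ we have $\lambda_T>0$ almost surely, and
$T/\lambda_T$ has bounded moments.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{appA}. From now on $T\ge d+1$. Until Remark~\ref{known} the
process starts in $\Delta^\circ$.

\subsection{The likelihood}

Let $\tau_i=\inf\{t:X_i(t)=0\}$, and put $\tau_j=\infty$ for $j>K$. For $t<\tau_j$ define
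the score
\[
M_j(t)=\frac12\int_0^t\nabla\phi_j(X)\cdot\{dX-\mu(\vt,X)\,du\}.
\]
Under $\PP^\vt_x$ these are local martingales on their intervals of definition, with
$\langle M_j,M_k\rangle=J_{jk}$. It\^o's formula gives
\begin{equation}\label{U}
M_j=U_j-(J\vt)_j,\qquad
U_j(t):=\tfrac12\{\phi_j(X(t))-\phi_j(X(0))\}-\tfrac14\int_0^t\tr(a\nabla^2\phi_j)(X)\,du,
\end{equation}
and $U_j$ does not involve $\vt$. Define
\begin{equation}\label{Y}
Y_i(t)=\frac12\log\frac{X_i(t)}{X_i(0)}-\sum_{k\ne i}J_{ik}(t)\vt_k .
\end{equation}
Since $\frac14\tr(a\nabla^2\phi_i)=-\gamma_{ii}$, the case $j=i$ of \eqref{U} reads
\begin{equation}\label{key}
Y_i(t)=M_i(t)+(\theta_i-1)J_{ii}(t)=\beta_i(J_{ii}(t))+(\theta_i-1)J_{ii}(t),\qquad t<\tau_i .
\end{equation}
Here $\beta_i$ is the Dambis--Dubins--Schwarz Brownian motion of $M_i$, defined on an
enlarged space if necessary. Quantities written without a time argument are evaluated
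at $T$.

The next two lemmas are $K$-allele forms of facts established for two alleles in
\cite{Jen}.

\begin{lem}\label{hit}
If $\theta_i\ge1$ then $\tau_i=\infty$ almost surely. On $\{\tau_i<\infty\}$ we have,
almost surely, $J_{ii}(\tau_i)=\infty$ and
\[
\theta_i^*:=1+\lim_{t\uparrow\tau_i}\frac{\log X_i(t)}{2J_{ii}(t)}=\theta_i .
\]
\end{lem}

\begin{proof}
On $\{\tau_i<\infty\}$, \eqref{Y} shows that $Y_i(t)\to-\infty$ as $t\uparrow\tau_i$. By
\eqref{key} this forces $J_{ii}(\tau_i)=\infty$ and $\beta_i(t)+(\theta_i-1)t\to-\infty$,
and hence $\theta_i<1$. Now divide \eqref{key} by $J_{ii}(t)$ and use $\beta_i(t)/t\to0$.
\end{proof}

\begin{lem}\label{gir}
Let $S\subset\{1,\dots,K\}$ and $\tau_S=\min_{i\in S}\tau_i$. Let $\vt,\vt+h\in\Theta_0$,
with $h_i=0$ for every mutation coordinate $i\notin S$. Then, for events determined by
the path on $[0,T]$ and contained in $\{\tau_S>T\}$, the laws $\PP^{\vt+h}_x$ and
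$\PP_x^\vt$ are equivalent, with density $\exp(h\cdot M-\frac12h^\top Jh)$. Coordinates
with $h_j=0$ are omitted from this expression. It suffices that $x\in\Delta$ has $x_i>0$
for $i\in S$.
\end{lem}

\begin{proof}
Stop when $\min_{i\in S}X_i$ first falls to $1/n$. Up to that time the two drifts differ
by $\frac12a\nabla(h\cdot\phi)$, and $\nabla(h\cdot\phi)$ is bounded. Girsanov's theorem
and uniqueness for the stopped martingale problem \cite[Theorem~4.6.1]{EK} give the claim
on the event that stopping has not occurred by time $T$. These events increase to
$\{\tau_S>T\}$.
\end{proof}

Call $F=\{j\le d:\tau_j>T\}$ the set of \emph{free} coordinates. We identify $\RR^F$ with
the vectors in $\RR^d$ that vanish off $F$. By Lemma~\ref{hit}, the path confines the
parameter to the observable affine space
\[
\cH=\{z\in\RR^d:z_i=\theta_i^*\text{ for all }i\notin F\},
\]
which equals $\vt+\RR^F$ almost surely. By Lemma~\ref{gir} and \eqref{U}, the likelihood
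on $\cH$, given $X(0)$, is
\[
L^0_T(z)=\exp\{z_F\cdot(U_F-J_{FF^c}\theta^*_{F^c})-\tfrac12z_F^\top J_{FF}z_F\}.
\]
The matrix $J_{FF}$ is finite, and $J_{FF}\ge\lambda_T\Id$. Put
\[
\|h\|_J^2=h^\top J_{FF}h,\qquad \xi=J_{FF}^{-1/2}M_F,\qquad h^\circ=J_{FF}^{-1}M_F\in\RR^F .
\]
Under the true parameter $\vt$ we then have, for $h\in\RR^F$,
\begin{equation}\label{quad}
\log\frac{L_T^0(\vt+h)}{L_T^0(\vt)}=h\cdot M_F-\tfrac12\|h\|_J^2
=\tfrac12|\xi|^2-\tfrac12\|h-h^\circ\|_J^2 .
\end{equation}

\subsection{The score and the observed information}

Define
\[
\kappa_i(\vt)=-\sum_{k\ne i}I_{ik}(\vt)\vt_k,\qquad
\sA(\vt)=\{i:\theta_i>1\}\cup\{K+1,\dots,d\}.
\]
For $\sA=\sA(\vt)$ the block $I_{\sA\sA}(\vt)$ is finite, and it is positive definite by
Theorem~\ref{erg}(c). Let $\Sigma(\vt)$ be the $d\times d$ matrix whose $\sA\times\sA$
block is $I_{\sA\sA}(\vt)^{-1}$ and whose other entries are zero.

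\begin{lem}\label{kappa}
The function $\kappa_i$ is continuous on $\Theta_0$ and positive where $\theta_i\ge1$. For
$\theta_i>1$ we have $I_{ii}=\kappa_i/(\theta_i-1)$. The matrix $\Sigma$ is continuous on
$\Theta_0$.
\end{lem}

\begin{proof}
Continuity of $\kappa_i$ is clear. For $\theta_i>1$, start from $\pi_\vt$. Then $M_i$ is a
square-integrable martingale and $\log X_i$ is stationary and integrable. Taking
expectations in \eqref{key} gives $\kappa_i=(\theta_i-1)I_{ii}$. Locally uniformly in
$\vt$, this is at least
$c(\theta_i-1)\Dir_\theta(\gamma_{ii})=c(\theta_\bullet-\theta_i)/4$, so positivity extends
to $\theta_i=1$. It follows that $I_{ii}\to\infty$ as $\theta_i\downarrow1$, while the
off-diagonal entries stay bounded. The block inversion formula now shows that $\Sigma$ is
continuous.
\end{proof}

The natural rates for the problem are
\[
r_i=\frac{T}{(1+T|\theta_i-1|)^{1/2}}\quad(i\le K),\qquad r_j=\sqrt T\quad(j>K).
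\]
All of them are at least $c\sqrt T$. Let $B\ge1$ be the least number such that
\begin{equation}\label{B}
\sum_{j\in F}(r_j^2+J_{jj})h_j^2\le B^2\|h\|_J^2\qquad\text{for all }h\in\RR^F .
\end{equation}

\begin{thm}\label{mom}
Uniformly over $\vt\in\cK$ and starting points $x\in\Delta^\circ$, the variables $B$ and
$|\xi|$ have bounded moments, and
$\PP_x^\vt(\tau_i>T)\le C\exp\{-cT(1-\theta_i)^+\}$.
\end{thm}

The proof is in Appendix~\ref{appB}. To obtain uniform limit theorems we let the
parameter vary with $T$.

\begin{defn}\label{reg}
A sequence $(T_n,\vt_n)$ is \emph{regular} if $T_n\to\infty$, $\vt_n\to\vt\in\Theta_0$ and
$T_n(\theta_{n,i}-1)\to u_i\in[-\infty,\infty]$ for every $i$. Its Gaussian and critical
coordinates are
\[
\sG=\{i:u_i=+\infty\}\cup\{K+1,\dots,d\},\qquad \sC=\{i:|u_i|<\infty\}.
\]
For $j\in\sG$ put $b_j=\{T_nI_{jj}(\vt_n)\}^{1/2}$. For $i\in\sC$ put
$b_i=T_n\kappa_i(\vt_n)$ and $v_i=u_i\kappa_i(\vt)$. Let $\sR$ be the limit of the matrix
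$(I_{jk}/\sqrt{I_{jj}I_{kk}})_{j,k\in\sG}$ evaluated at $\vt_n$.
\end{defn}

By Lemma~\ref{kappa}, $b_j$ is of exact order $r_j$ for $j\in\sG\cup\sC$. The matrix $\sR$
is block diagonal. One block is the correlation matrix of $I_{\sA\sA}(\vt)$, and the other
is the identity on $\sG\setminus\sA(\vt)$. In particular $\sR$ is positive definite.

For $v\in\RR$, let $\sigma(v)\in(0,\infty]$ be the first time at which a standard Brownian
motion with drift $v$ reaches $1$. Recall that
\begin{equation}\label{lap}
\EE\big[e^{-\alpha\sigma(v)};\sigma(v)<\infty\big]=\exp\big\{v-\sqrt{v^2+2\alpha}\big\},
\qquad\alpha\ge0 .
\end{equation}
If $v<0$, then $\sigma(v)$ is finite with probability $e^{-2|v|}$, and given this event it
has the law of $\sigma(|v|)$.

\begin{thm}\label{limit}
Take a regular sequence, and initial laws $\nu_n$ that are tight on $\Delta^\circ$. Let
$N\sim N(0,\sR)$ and $\sigma_i\sim\sigma(v_i)$, $i\in\sC$, be independent. Then
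$Y_i/b_i\to1$ in probability for $i\in\sC$, and the following converge jointly in
distribution:
\begin{gather*}
F\to\sG\cup\sC',\qquad\text{where }\sC'=\{i\in\sC:\sigma_i<\infty\},\\
\Big(\frac{M_j}{b_j}\Big)_{j\in F}\to\big(N,(1-v_i\sigma_i)_{i\in\sC'}\big),\qquad
\Big(\frac{J_{jk}}{b_jb_k}\Big)_{j,k\in F}\to
\begin{pmatrix}\sR&0\\0&\diag(\sigma_i)_{i\in\sC'}\end{pmatrix}.
\end{gather*}
\end{thm}

\begin{proof}
We drop the index $n$ from $T$ and put $\delta_i=\theta_{n,i}-1$. By
Theorem~\ref{erg}(b), $J_{jk}/T\to I_{jk}(\vt)$ in probability for every polynomial entry.
Together with Theorem~\ref{erg}(a), the tightness of $\nu_n$ and \eqref{Y}, this gives
\begin{equation}\label{LLN}
Y_i/T\to\kappa_i(\vt)\quad\text{in probability.}
\end{equation}
If $u_i=-\infty$, then $\PP(i\in F)\to0$ by Theorem~\ref{mom}.

\emph{Gaussian coordinates.} Let $i\in\sG$. For large $n$ we have $\delta_i>0$ and
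$\tau_i=\infty$. For every $\eps>0$,
\[
\PP\big(|\beta_i(t)|>\eps(T+\delta_it)\text{ for some }t\big)\le2e^{-2\eps^2T\delta_i}\to0 .
\]
Hence \eqref{key} and \eqref{LLN} yield $\delta_iJ_{ii}/T\to\kappa_i(\vt)$, that is,
$J_{ii}/b_i^2\to1$. So $(J_{jk}/b_jb_k)_{j,k\in\sG}\to\sR$ in probability. The central
limit theorem for continuous local martingales shows that
$N_n:=(M_j/b_j)_{j\in\sG}$ converges in distribution to $N$.

\emph{Critical coordinates.} We compute Laplace transforms by changing the mutation
rates, as one changes the index of a Bessel process. Fix $S\subset\sC$ and numbers
$\alpha_i\ge0$ for $i\in S$. Let $\PP'$ have the same initial law as $\PP$, with $\delta_i$
replaced for $i\in S$ by
\[
\delta_i'=(\delta_i^2+2\alpha_i/b_i^2)^{1/2}.
\]
Then $h_i:=\delta_i'-\delta_i$ is non-negative and
$h_ib_i\to(v_i^2+2\alpha_i)^{1/2}-v_i$. Also $\tau_S=\infty$ almost surely under $\PP'$.
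The off-diagonal entries of $J$ are deterministically $O(T)$, and
$h_i\delta_i+h_i^2/2=\alpha_i/b_i^2$. By \eqref{key}, the log-density in Lemma~\ref{gir} is
therefore
\[
\sum_{i\in S}\big(h_iY_i-\alpha_iJ_{ii}/b_i^2\big)+O(1/T).
\]
For bounded Lipschitz $f$ it follows that
\begin{equation}\label{tilt}
\EE\Big[f(N_n)\,e^{-\sum_S\alpha_iJ_{ii}/b_i^2};\,\tau_S>T\Big]
=\EE'\Big[f(N_n)\,e^{-\sum_Sh_iY_i+O(1/T)}\Big].
\end{equation}
The variables $M_j$, $j\in\sG$, and $Y_i$, $i\in S$, change by $O(1)$ when they are
recomputed at the new parameter. The first part of the proof, applied to the new regular
sequence, shows that under $\PP'$ we still have $N_n\to N$ in distribution and
$Y_i/b_i\to1$ in probability. Moreover \eqref{Y} gives
$e^{-h_iY_i}\le CX_i(T)^{-h_i/2}$, and $h_i\to0$. So the integrand on the right of
\eqref{tilt} is bounded in $L^2(\PP')$, by Theorem~\ref{erg}(a). Consequently \eqref{tilt}
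converges to
\[
\EE f(N)\prod_{i\in S}\exp\big\{v_i-(v_i^2+2\alpha_i)^{1/2}\big\}.
\]
By \eqref{lap}, this identifies the limits of all mixed moments of the $[0,1]$-valued
variables $\one\{\tau_i>T\}$ and $e^{-J_{ii}/b_i^2}$, $i\in\sC$, weighted by $f(N_n)$.
These variables therefore converge, jointly with $N_n$, to $\one\{\sigma_i<\infty\}$ and
$e^{-\sigma_i}$.

Finally, on $\{\tau_i>T\}$ we have $M_i/b_i=Y_i/b_i-(\delta_ib_i)J_{ii}/b_i^2$, and
$\delta_ib_i\to v_i$. An off-diagonal entry $J_{ik}/(b_ib_k)$ with $i\in\sC$ is
$O(T^{-1/2})$. This proves the remaining assertions.
\end{proof}

\section{Properties of the ML and Bayesian estimators}\label{sec3}

Let $\Theta\subset\Theta_0$ be any open set; it may be $\Theta_0$ itself. Compact sets
$\cK$ are now subsets of $\Theta$. The initial law $\nu_\vt$ is a probability measure on
$\Delta^\circ$, and we assume that $\vt\mapsto\nu_\vt$ is continuous in total variation.
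In particular $\{\nu_\vt:\vt\in\cK\}$ is tight on $\Delta^\circ$. Every parameter-free law
qualifies, and so does $\pi_\vt$. We write $\PP^\vt=\PP^\vt_{\nu_\vt}$.

We allow two versions of the likelihood $L_T(z)=w(z,X(0))L_T^0(z)$. The
\emph{conditional} likelihood has $w\equiv1$ and needs no further assumption. For the
\emph{full} likelihood, $w(z,\cdot)$ is a positive density of $\nu_z$ with respect to a
fixed measure when $z\in\Theta$, and $w(z,\cdot)=0$ otherwise. In that case we assume that
for every $\cK$ there is a function $H\ge0$ such that
\begin{equation}\label{N}
w(z,x)\le w(\vt,x)e^{H(x)|z-\vt|}\quad(\vt\in\cK,\ z\in\Theta),\qquad
\sup_{\vt\in\cK}\nu_\vt(H^p)<\infty\quad(p\ge1).
\end{equation}
This holds for $\nu_\vt=\pi_\vt$ with $H=|\phi|+C$, because $\log w$ is then concave in
$z$ with gradient $\phi-\pi_z(\phi)$.

An \emph{ML estimator} is any statistic $\hat\vt_T\in\cH$ with
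$L_T(\hat\vt_T)\ge e^{-1/T}\sup_{\cH\cap\Theta}L_T$. The slack ensures existence, and
exact maximisers are included. For the conditional likelihood, one such estimator is
\[
\hat\vt_{F^c}=\theta^*_{F^c},\qquad \hat\vt_F=J_{FF}^{-1}(U_F-J_{FF^c}\theta^*_{F^c}).
\]

Let $\mathscr W_n$ be the class of Borel loss functions $\ell:\RR^n\to[0,\infty)$ that are
even, continuous at $0$ with $\ell(0)=0$, not identically zero, bounded by a polynomial,
and such that all the sets $\{\ell<t\}$ are convex. The class $\mathscr W_1$ contains the
losses used in \cite{SJKS}. Let $g$ be a positive continuous prior density on $\Theta$
with a polynomial majorant. It may be improper, and we set $g=0$ off $\Theta$. Define the
posterior on $\cH$ by
\[
\Pi_T(dz)\propto g(z)L_T(z)\,dz_F .
\]
For the full likelihood and a proper prior, this is the conditional law of the parameter
given the path, although the model is not dominated. Indeed, fix the value of $F$. By
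Lemma~\ref{gir}, the laws that share a value of $z_{F^c}$ have densities proportional to
$L_T$ with respect to a single measure. By Lemma~\ref{hit}, that measure is carried by
$\{\theta^*_{F^c}=z_{F^c}\}$. Fubini's theorem then gives the formula.

For $\ell\in\mathscr W_1$, the \emph{Bayesian estimator} $\tilde\vt_T\in\cH$ has as its
$j$th coordinate, for $j\in F$, a measurable minimiser of
\[
t\mapsto\int\ell\big(\omega_j(t-z_j)\big)\,\Pi_T(dz),\qquad
\omega_i=J_{ii}^{1/2}\ \ (i\le K),\quad \omega_j=\sqrt T\ \ (j>K).
\]
For selection this is the normalisation of \cite{SJKS}. For power losses the factors
$\omega_j$ have no effect, so the posterior mean and the posterior medians are included.

We can now state the main result. Below, $\zeta$ is a standard normal vector.

\begin{thm}\label{main}
Let $\bar\vt_T$ be an ML or Bayesian estimator, and let $\cK\subset\Theta$ be any compact
set. Let $f:\RR^d\to\RR$ be either continuous with a polynomial majorant, or a member of
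$\mathscr W_d$. Then
\begin{equation}\label{unif}
\lim_{T\to\infty}\sup_{\vt\in\cK}
\Big|\EE^\vt f\big(\sqrt T(\bar\vt_T-\vt)\big)-\EE f\big(\Sigma(\vt)^{1/2}\zeta\big)\Big|=0 .
\end{equation}
Thus $\bar\vt_T$ is consistent and asymptotically normal, and all its moments converge,
uniformly on $\cK$. It is also asymptotically efficient at every $\vt_0\in\Theta$. That
is, for $\ell\in\mathscr W_d$,
\begin{equation}\label{eff}
\lim_{\eps\to0}\ \liminf_{T\to\infty}\ \sup_{|\vt-\vt_0|<\eps}
\EE^\vt\ell\big(\sqrt T(\check\vt_T-\vt)\big)\ \ge\ \EE\ell\big(\Sigma(\vt_0)^{1/2}\zeta\big)
\end{equation}
for every estimator $\check\vt_T$, and for $\check\vt_T=\bar\vt_T$ the limit in $T$ exists
and equality holds.
\end{thm}

For example, suppose that both mutation rates in \eqref{WF2} are at most $1$. Then the
asymptotic variance for $s$ is $4/\pi_\vt(x_1(1-x_1))$, exactly as when the rates are
known.

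The next theorem resolves the coordinates in which $\Sigma$ vanishes. Put
\[
\Xi(v)=\big(1/\sigma(v)-v\big)\one\{\sigma(v)<\infty\}.
\]

\begin{thm}\label{sharp}
Let $\bar\vt_T$ be an ML or Bayesian estimator.
\begin{enumerate}[(a)]
\item For $p>0$, $\vt\in\cK$ and $T\ge T_p(\cK)$, with $u=T(\theta_i-1)$,
\[
\EE^\vt|T(\bar\theta_{T,i}-\theta_i)|^p\le C(1+u^+)^{p/2}e^{-cu^-},\qquad
\PP^\vt(\bar\theta_{T,i}\ne\theta_i)\le Ce^{-cu^-}.
\]
\item Along every regular sequence with limit in $\Theta$, the vector
$\big(b_j(\bar\vt_{T_n,j}-\vt_{n,j})\big)_{j\in\sG\cup\sC}$ converges, in distribution and
with all moments, to $\big(\sR^{-1}N,(\Xi(v_i))_{i\in\sC}\big)$. Here $N\sim N(0,\sR)$ and
the variables $\Xi(v_i)$ are independent.
\end{enumerate}
\end{thm}

For \eqref{WF2} with $\theta_1=1$, Lemma~\ref{kappa} gives $\kappa_1=1/(4G)$, where
$G=\int_0^1e^{sx}(1-x)^{\theta_2-1}dx$. In that case $T(\bar\theta_{T,1}-1)$ converges to
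$4G\chi^2_1$.

Both theorems follow from Theorems~\ref{mom} and~\ref{limit} together with
Proposition~\ref{lin} below. That proposition says that the variables $r_je_j$, where $e$
is the estimation error, have bounded moments, and that $r_j(e_j-h_j^\circ)\to0$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
The error in $\theta_i$ vanishes on $\{\tau_i\le T\}$, and $T=(1+|u|)^{1/2}r_i$. Part (a)
follows from Proposition~\ref{lin}, the bound on $\PP(\tau_i>T)$ in Theorem~\ref{mom} and
the Cauchy--Schwarz inequality. For (b), Theorem~\ref{limit} shows that
$(b_jh^\circ_j)_{j\in\sG\cup\sC}$ has the stated limit. Proposition~\ref{lin} transfers
this limit to the estimator and supplies uniform integrability, because $b_j$ is of order
$r_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every sequence $(T_n,\vt_n)$ with $T_n\to\infty$ and $\vt_n\in\cK$ has a regular
subsequence. Let $\vt$ be its limit, and consider
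$\sqrt{T_n}(\bar\vt_{T_n}-\vt_n)$ along it. By Theorem~\ref{sharp}(b), the coordinates in
$\sA=\sA(\vt)$ converge to $N(0,I_{\sA\sA}(\vt)^{-1})$. The other coordinates tend to zero
by Theorem~\ref{sharp}(a). The limit law is therefore $N(0,\Sigma(\vt))$, and all moments
are bounded since $r_j\ge c\sqrt T$.

The function $f$ is almost everywhere continuous under every centred Gaussian law,
degenerate or not. To see this for $f\in\mathscr W_d$, note that its discontinuities lie
on the boundaries of the sets $\{f<t\}$ with $t>0$ rational. Each of these sets is a
convex neighbourhood of $0$, so its boundary meets each ray from $0$ at most once. Hence
the expectations of $f$ converge along the subsequence. By Lemma~\ref{kappa}, the map
$\vt\mapsto\EE f(\Sigma(\vt)^{1/2}\zeta)$ is also continuous. This proves \eqref{unif},
and with it the equality in \eqref{eff} for $\bar\vt_T$.

For the lower bound put $\sA=\sA(\vt_0)$ and consider the parameters $\vt_0+h/\sqrt T$ with
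$h\in\RR^{\sA}$. By Lemmas~\ref{hit} and~\ref{gir}, Theorem~\ref{limit} and the continuity
of $\nu_\vt$, this family is LAN with information $I_{\sA\sA}(\vt_0)$. The H\'ajek--Le Cam
local asymptotic minimax theorem \cite[Theorem~3.11.5]{vdVW} says that, in such a family,
the local maximal risk for a linear function $\Lambda h$ under a subconvex loss $\ell$ is
asymptotically at least $\EE\ell(\Lambda I_{\sA\sA}^{-1/2}\zeta)$. Apply it to the
inclusion $\Lambda:\RR^\sA\to\RR^d$ and to the lower semicontinuous envelope of $\ell$.
This envelope is subconvex, and it agrees with $\ell$ at continuity points. We obtain
\eqref{eff}.
\end{proof}

It remains to prove the approximation used above.

\begin{prop}\label{lin}
Let $e=\bar\vt_T-\vt$, where $\bar\vt_T$ is an ML or Bayesian estimator. For each $j$, the
variable $r_je_j$ has bounded moments, and $r_j(e_j-h_j^\circ)\to0$ in
$\PP^\vt$-probability, uniformly in $\vt\in\cK$.
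\end{prop}

\begin{proof}
Choose a compact $\cK'\subset\Theta$ that contains a neighbourhood of $\cK$. Let
$H=H(X(0))$ be given by \eqref{N} for $\cK'$, with $H=0$ for the conditional likelihood.
Then $\log w(\cdot,X(0))$ is $H$-Lipschitz on $\cK'$. By Theorem~\ref{mom},
\[
D:=1+|\xi|+(1+H)B
\]
has bounded moments. It therefore suffices to bound $r_j|e_j|$ by a polynomial in $D$, and
to prove the convergence on each event $\{D\le D_0\}$. By \eqref{B}, for $h\in\RR^F$ and
$j\in F$,
\begin{equation}\label{norms}
(r_j\vee\omega_j)|h_j|\le B\|h\|_J,\qquad |h|\le CBT^{-1/2}\|h\|_J,\qquad r_j\le B\omega_j .
\end{equation}

\emph{The ML estimator.} Compare $\hat\vt_T$ with $\vt$. By \eqref{quad}, \eqref{N} and
\eqref{norms},
\[
-1\le CD\|e\|_J-\tfrac12\|e\|_J^2 .
\]
So $\|e\|_J\le CD$ and $r_j|e_j|\le CD^2$. On $\{D\le D_0\}$, both $|e|$ and $|h^\circ|$
are $O(T^{-1/2})$, so $\vt+e$ and $\vt+h^\circ$ lie in $\cK'$ for large $T$. Comparing the
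likelihood at these two points gives
\begin{equation}\label{MLclose}
\tfrac12\|e-h^\circ\|_J^2\le T^{-1}+H|e-h^\circ|=O(T^{-1/2}).
\end{equation}
The claim follows from \eqref{norms}.

\emph{The Bayesian estimator.} In the variable $y=J_{FF}^{1/2}h$, the posterior density is
proportional to
\[
q(y)=\frac{g(\vt+h)\,w(\vt+h,X(0))}{g(\vt)\,w(\vt,X(0))}\,e^{\xi\cdot y-|y|^2/2}.
\]
Since $g(\vt+h)\le Cg(\vt)e^{|h|}$, \eqref{N} and \eqref{norms} give
\begin{equation}\label{q}
q(y)\le Ce^{CD|y|-|y|^2/2}\quad\text{for all }y,\qquad
q(y)\ge c\quad\text{for }|y|\le c/D .
\end{equation}
Fix $j\in F$ and consider the linear form $Z(y)=\omega_jh_j$. It satisfies
$|Z(y)|\le D|y|$. Its squared norm is
$\omega_j^2(J_{FF}^{-1})_{jj}\ge\omega_j^2/J_{jj}\ge c$. The number $t^*=\omega_je_j$
minimises the continuous function
\[
\Psi(t)=\int\ell(t-Z(y))\,q(y)\,dy .
\]

Choose $t_0>0$ with $\ell(t_0)>0$, and choose $p$ with $\ell(t)\le C(1+|t|)^p$. Decrease
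$c$ so that $\ell(Z(y))\le\ell(t_0)/2$ for $|y|\le c/D$. Suppose that $|t|\ge C_1D^2$,
where $C_1$ is large. As $\ell$ is non-decreasing in $|t|$, the difference
$\ell(t-Z(y))-\ell(Z(y))$ is
\begin{itemize}
\item at least $\ell(t_0)/2$ for $|y|\le c/D$;
\item non-negative for $|y|\le|t|/(2D)$;
\item at least $-C(1+D|y|)^p$ for the remaining $y$, where also $q(y)\le Ce^{-|y|^2/4}$.
\end{itemize}
Therefore
\[
\Psi(t)-\Psi(0)\ge cD^{-d}-CD^pe^{-t^2/(32D^2)}>0
\]
if $C_1$ is large enough. So a minimiser exists, $|t^*|\le C_1D^2$ and
$r_j|e_j|\le C_1D^3$.

Now take any sequence of times $T\to\infty$, parameters in $\cK$ and paths with
$D\le D_0$. Along a subsequence, $F$ is constant and $\xi$, $Z$ and $t^*$ converge to
$\xi_\infty$, $Z_\infty\ne0$ and $t_\infty$. The ratio in the definition of $q$ tends to
$1$ for each $y$. By \eqref{q} and dominated convergence, $t_\infty$ minimises
\[
t\mapsto\EE\ell\big(t-Z_\infty(\xi_\infty)-Z_\infty(\zeta)\big).
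\]
The sets $\{\ell<t\}$ are symmetric intervals, which are bounded and non-degenerate for
small $t>0$. Among the translates of such an interval, only the centred one has maximal
centred Gaussian measure. Hence the unique minimiser is $Z_\infty(\xi_\infty)$. Since
$Z(\xi)=\omega_jh_j^\circ$, we conclude that $\omega_j(e_j-h_j^\circ)\to0$ uniformly on
$\{D\le D_0\}$. Finally, $r_j\le B\omega_j$.
\end{proof}

The limit law in Theorem~\ref{sharp}(b) depends on the $v_i$, which cannot in general be
estimated consistently. Likelihood ratio confidence regions avoid this difficulty. Let
$\mathrm{LR}_T(\vt)=2\log\{\sup_{\cH\cap\Theta}L_T/L_T(\vt)\}$.

\begin{cor}\label{wilks}
Under $\PP^\vt$, $\mathrm{LR}_T(\vt)$ converges in distribution to $\chi^2_d$, uniformly
on compact subsets of $\Theta\cap\{\min_i\theta_i\ge1\}$. For every compact
$\cK\subset\Theta$ and every $t>0$,
\[
\limsup_{T\to\infty}\sup_{\vt\in\cK}\PP^\vt(\mathrm{LR}_T(\vt)>t)\le\PP(\chi^2_{d+K}>t).
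\]
\end{cor}

\begin{proof}
By \eqref{quad} and \eqref{MLclose}, $\mathrm{LR}_T(\vt)-|\xi|^2\to0$ in probability. Along
a regular sequence, Theorem~\ref{limit} shows that the limit is a sum of independent
terms. One is $\chi^2_{|\sG|}$, and the others are
$\sigma_i^{-1}(1-v_i\sigma_i)^2\one\{\sigma_i<\infty\}$ for $i\in\sC$. For $v_i\ge0$ such a
term has law $\chi_1^2$, by Shuster's identity for the inverse Gaussian law \cite{Shu}
(by the reflection principle if $v_i=0$). This proves the first claim. For $v_i<0$ the
term is distributed as $\chi_1^2+4|v_i|$ with probability $e^{-2|v_i|}$, and it is $0$
otherwise. In both cases it exceeds $t$ with probability at most
$e^{-t/2}=\PP(\chi_2^2>t)$. The second claim follows, since $|\sG|+2|\sC|\le d+K$.
\end{proof}

\begin{remark}[Known coordinates and boundary starts]\label{known}
If some coordinates are known, remove them from $F$, $\sA$, $\sG$ and $\sC$, and fix them
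at their known values in $\cH$. The proofs are unchanged, and they use $X_i(0)>0$ only for
unknown $\theta_i$. With $K=2$ and both rates known, we recover the conclusions of the
main theorem of \cite{SJKS}, with no boundedness assumption on the set of values of $s$.
For the conditional likelihood, only the first of their three conditions on the initial
law is needed, since it implies continuity in total variation. For the full likelihood,
\eqref{N} takes the place of the other two; we do not claim that it follows from them.

A path with $X_i(0)=0$ reveals $\theta_i$ at once (see \cite{Jen} for $K=2$). Indeed,
$X_i(t)=\theta_it/2+O(\int_0^tX_i\,du)+\mathcal M(t)$, where $\mathcal M$ is a martingale
with $\EE\mathcal M(t)^2\le Ct^2$. The variables $2^k\mathcal M(2^{-k})$ have covariances
$O(2^{-|k-l|})$, so $n^{-2}\sum_{k\le n^2}2^{k+1}X_i(2^{-k})\to\theta_i$ almost surely. We
may take this limit as $\theta_i^*$ and treat the coordinate as known. Our results thus
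cover every parameter-free initial law on the closed simplex, conditionally on the face
that contains $X(0)$.
\end{remark}

\section{Efficiency at the threshold}\label{sec4}

When $\theta_i=1$, Theorem~\ref{main} says only that the error in $\theta_i$ is
$o(T^{-1/2})$. We now ask whether the estimators are optimal at the true rate $T$.

Fix $\vt_0\in\Theta$ with $\theta_{0,i}=1$, and put $\kappa=\kappa_i(\vt_0)$. Let
$\vt_{T,v}$ be $\vt_0$ with its $i$th coordinate replaced by $1+v/(\kappa T)$. For an
estimator $\check\theta$ of $\theta_i$, define the rescaled risk
\[
\mathcal R_T(\check\theta,v)=\EE^{\vt_{T,v}}\big[\{\kappa T(\check\theta_T-1)-v\}^2\big].
\]
By Lemma~\ref{kappa}, the Cram\'er--Rao value $\Sigma_{ii}(\vt_{T,v})/T$, multiplied by
$(\kappa T)^2$, converges to $v^+$. We measure an estimator by its maximal excess over
this value,
\[
\mathcal E(\check\theta)=\lim_{V\to\infty}\ \liminf_{T\to\infty}\ \sup_{|v|\le V}
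\big\{\mathcal R_T(\check\theta,v)-v^+\big\}.
\]
Given an ML or Bayesian estimator $\bar\vt_T$, define the corrected estimator
\[
\theta^\dagger_T=\bar\theta_{T,i}
-\frac{\one\{\tau_i>T\}}{\max\{1,\,-\sum_{k\ne i}J_{ik}\bar\vt_{T,k}\}} .
\]
It does not depend on $\vt_0$.

\begin{thm}\label{regret}
\begin{enumerate}[(a)]
\item Locally uniformly in $v$, as $T\to\infty$,
\begin{align*}
\mathcal R_T(\bar\theta_i,v)&\to
\begin{cases}v+3,&v\ge0,\\ e^{-2|v|}(4v^2+5|v|+3),&v<0,\end{cases}\\
\mathcal R_T(\theta^\dagger,v)&\to
\begin{cases}v+2,&v\ge0,\\ e^{-2|v|}(4v^2+|v|+2),&v<0.\end{cases}
\end{align*}
So $\theta^\dagger$ has strictly smaller limiting risk at every $v$. Moreover
$\mathcal E(\bar\theta_i)=3$ and $\mathcal E(\theta^\dagger)=2$.
\item Every estimator satisfies $\mathcal E(\check\theta)\ge2$, even if all the other
parameters are known.
\item Theorem~\ref{main} remains true if $\bar\theta_{T,i}$ is replaced by
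$\theta^\dagger_T$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\hat\kappa=-T^{-1}\sum_{k\ne i}J_{ik}\bar\vt_{T,k}$. By Theorem~\ref{erg}(b) and
Proposition~\ref{lin}, $\sqrt T(\hat\kappa-\kappa_i(\vt))$ has bounded moments. Consider a
compact set on which $\kappa_i>0$. There $\PP(\hat\kappa<\kappa_i/2)$ decays faster than
every power of $T$, so
\begin{equation}\label{khat}
T/\max\{1,T\hat\kappa\}-1/\kappa_i(\vt)\to0\quad\text{uniformly, in every }L^p .
\end{equation}
By Lemma~\ref{kappa}, $\kappa_i>0$ on $\cK\cap\{\theta_i\ge1-\eta\}$ for some $\eta>0$. On
the rest of $\cK$ the correction is at most $\one\{\tau_i>T\}$, and this event has
exponentially small probability. Hence $\sqrt T(\theta_T^\dagger-\bar\theta_{T,i})\to0$ in
every $L^p$, uniformly on $\cK$. This gives (c), by the proof of Theorem~\ref{main}.

(a) Let $T_n\to\infty$ and $v_n\to v$. By Theorem~\ref{limit}, Proposition~\ref{lin} and
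\eqref{khat}, the two rescaled errors converge with all moments to $\Xi(v)$ and to
$\Xi(v)-\one\{\sigma(v)<\infty\}$. For $v\ge0$, integrating \eqref{lap} against $d\alpha$
and $\alpha\,d\alpha$ gives
\begin{equation}\label{IG}
\EE[\sigma(v)^{-1}]=v+1,\qquad \EE[\sigma(v)^{-2}]=v^2+3v+3 .
\end{equation}
Thus $1/\sigma(v)$ has bias $1$ and variance $v+2$, which gives both limits for $v\ge0$.
For $v<0$, condition on $\{\sigma(v)<\infty\}$. The conditional variance is $|v|+2$, and
the two conditional biases are $2|v|+1$ and $2|v|$. The values of $\mathcal E$ follow from
$e^{2|v|}\ge1+2|v|+2v^2$.

(b) We bound a Bayes risk, using a sine-squared prior of the kind used in second-order
minimax theory \cite{Bic}, here on a logarithmic scale. For $n\ge1$ let
$\rho(t)=\frac2n\sin^2(\pi t/n)$ on $[n,2n]$, so that $\int\rho'^2/\rho=4\pi^2/n^2$. Give
$v$ the density $\varpi(v)=\rho(\log v)/v$ on $[e^n,e^{2n}]$.

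Projecting an estimator of $v$ onto this interval reduces its risk and makes the loss
bounded. We may then replace each $\nu_{\vt_{T,v}}$ by $\nu_{\vt_0}$ at a cost $o(1)$. At
$\vt_0$ we have $M_i=Y_i$. By Lemma~\ref{gir}, the integrated risk
$\int\mathcal R_T\varpi\,dv$ is therefore at least
\[
\EE^{\vt_0}\,\Phi\Big(\frac{Y_i}{\kappa T},\frac{J_{ii}}{(\kappa T)^2}\Big)-o(1),\qquad
\Phi(y,\sigma):=\min_t\int(t-v)^2e^{vy-v^2\sigma/2}\varpi(v)\,dv .
\]
The function $\Phi$ is continuous and non-negative. By Theorem~\ref{limit}, the lower
limit of the integrated risk is at least $\EE\Phi(1,\sigma(0))$. The law of $\sigma(v)$ has
density $e^{v-v^2\sigma/2}$ with respect to that of $\sigma(0)$. So $\EE\Phi(1,\sigma(0))$
is the Bayes risk for estimating $v\sim\varpi$ from one observation $\sigma\sim\sigma(v)$.

In that problem, integration by parts gives
$\EE[v\mid\sigma]=\sigma^{-1}(1+\EE[\varpi'(v)/\varpi(v)\mid\sigma])$. Hence
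\[
\EE[v\mid\sigma]-(\sigma^{-1}-1)
=\EE\Big[1-\frac1{v\sigma}+\frac{(\rho'/\rho)(\log v)}{v\sigma}\,\Big|\,\sigma\Big].
\]
By \eqref{IG}, we have $\EE[(1-1/(v\sigma))^2\mid v]=(v+3)/v^2\le4e^{-n}$ and
$\EE[(v\sigma)^{-2}\mid v]\le7$. The last display therefore has $L^2$ norm at most
\[
\eps_n:=2e^{-n/2}+2\pi\sqrt7/n .
\]
The estimator $\sigma^{-1}-1$ has risk $v+2$. By orthogonality, the Bayes risk is at least
$\int(v+2)\varpi\,dv-\eps_n^2$. Thus $\mathcal E(\check\theta)\ge2-\eps_n^2$, and we let
$n\to\infty$.
\end{proof}

\section{Discussion}\label{sec5}

Under continuous observation, the mutation rates need not be known or restricted for the
standard asymptotic theory to hold. At scale $\sqrt T$ a single statement covers the whole
ergodic range, with a covariance matrix that degenerates continuously as a mutation rate
decreases to $1$. At the finer scale the threshold has width $1/T$. Inside this window,
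observing the population amounts to observing a Brownian motion with unknown drift until
it first reaches a level. This stopping rule biases the ML estimator upwards. A smooth
prior is asymptotically flat on the window and does not remove the bias. At $\theta_i=1$,
the correction reduces the limiting mean squared error by one third.

Some questions remain. Theorem~\ref{regret} concerns quadratic loss, and we have not
determined the optimal estimator at the threshold for other losses. For $K\ge3$ we assume
parent-independent mutation, which makes the drift in \eqref{key} constant. With a general
mutation matrix that drift varies along a face of the simplex. Finally, the rate $T$ and
exact recovery rely on very close approaches to the boundary. For discrete or noisy
observations they should be read as limits on what is attainable.

\appendix

\section{Proof of Theorem~\ref{erg}}\label{appA}

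(a) By the Markov property it suffices to take $T=1$. By Lemma~\ref{gir} with
$S=\emptyset$, and by \eqref{U}, the laws with parameters $(\theta,s)$ and $(\theta,0)$
have a density on the time interval $[0,1]$ that lies between $c$ and $C$. The same is
true of $\pi_\vt$ and $\Dir_\theta$. We may therefore assume $s=0$. The neutral transition
function is \cite{Gri,EG}
\[
\PP_x(X(1)\in\cdot\,)=\sum_{n\ge0}q_n\sum_{l_1+\dots+l_K=n}\binom{n}{l}
\prod_ix_i^{l_i}\ \Dir_{\theta+l}.
\]
Here $(q_n)$ is the law at time $1$ of the pure death process that comes down from
infinity with rates $\Lambda_n=n(n-1+\theta_\bullet)/2$. The probability $q_0$ is positive
and increasing in $\theta_\bullet$, which gives the lower bound.

For the upper bound, the density of $\Dir_{\theta+l}$ with respect to $\Dir_\theta$ is at
most $C(\theta_\bullet+n)^n$. Let $E_k$ be independent standard exponential variables.
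Since $\sum_{k\ge n}\Lambda_k^{-1}\le2/(n-1)$, Chernoff's bound gives, for $n\ge9$,
\[
q_n\le\PP\Big(\sum_{k\ge n}\frac{E_k}{\Lambda_k}>1\Big)
\le e^{-\Lambda_n/2}\prod_{k\ge n}\Big(1-\frac{\Lambda_n}{2\Lambda_k}\Big)^{-1}
\le e^{-\Lambda_n/2+2\Lambda_n/(n-1)}\le e^{-n(n-1)/8}.
\]
Hence $\sum_nq_n(\theta_\bullet+n)^n\le C$. The tail bound for $X_i(T)$ follows from the
beta marginals of $\Dir_\theta$.

(b) We use the argument of Glynn and Ormoneit \cite{GO}. Let $\bar f=f-\pi_\vt(f)$. The
lower bound in (a) is Doeblin's condition, so $|\EE_x\bar f(X(t))|\le Ce^{-ct}$. Thus
$G(x)=\int_0^\infty\EE_x\bar f(X(t))\,dt$ is bounded by $C$. The process
$G(X(t))+\int_0^t\bar f(X(u))\,du$ is a martingale whose increments over intervals of
length at most $1$ are bounded by $C$. Azuma's inequality gives (b).

(c) Suppose that $h^\top Q(x)h=0$ on $\Delta^\circ$. Then $h\cdot\phi$ is constant on
$\Delta^\circ$. Letting one coordinate $x_i$ tend to zero shows that $h_i=0$, for each
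$i\le K$. Linear independence of $1,\psi_1,\dots,\psi_m$ then gives $h=0$. So $\pi_\vt(Q)$
is positive definite, and uniformly so on $\cK$ by continuity. Applying (b) to the entries
of $Q$ gives
\begin{equation}\label{large}
\PP_x(\lambda_T<cT)\le Ce^{-cT}.
\end{equation}

We also need a bound for very small values of $\lambda_T$. The kernels of the matrices
$Q(y)$, $y\in\Delta^\circ$, have trivial intersection, and so some $d$ of them do. Hence
$P(y^1,\dots,y^d)=\det\sum_kQ(y^k)$ is a non-zero polynomial on $\Delta^d$. For such a
polynomial, the set $\{|P|\le\eps\}$ has Lebesgue measure at most $C\eps^c$ \cite{CW}. By
(a), the density of $(X(1),\dots,X(d))$ is at most a constant times a product of Dirichlet
densities, and so it is bounded in $L^{1+c}$. Since $Q$ is bounded, H\"older's inequality
yields
\[
\PP_x\Big(\lambda_{\min}\Big(\sum_{k=1}^dQ(X(k))\Big)\le\eps\Big)\le C\eps^c,\qquad 0<\eps<1 .
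\]
Put $O=\sum_{k=1}^d\sup_{t\le\eps^4}|X(k+t)-X(k)|$. The coefficients of $X$ are bounded, so
$\EE_xO\le C\eps^2$. As $Q$ is Lipschitz and non-negative definite,
\[
\int_0^{d+1}Q(X(t))\,dt\ \ge\ \eps^4\Big(\sum_{k=1}^dQ(X(k))-CO\,\Id\Big).
\]
It follows that $\PP_x(\lambda_{d+1}\le\eps^5/2)\le C\eps^c+C\eps$, uniformly in $x$. In
particular $\lambda_{d+1}>0$ almost surely. If $\lambda_T\le\eps$, then the same bound
holds for the integral of $Q$ over every subinterval of $[0,T]$. The Markov property
therefore gives $\PP_x(\lambda_T\le\eps)\le(C\eps^c)^n$ for $T\ge n(d+1)$. Taking $n$
large, we get $\EE_x\lambda_T^{-2p}\le C$ for $T\ge T_p$. With \eqref{large} and the
Cauchy--Schwarz inequality,
\[
\EE_x(T/\lambda_T)^p\le C+CT^pe^{-cT/2}\le C. \tag*{\qed}
\]

\section{Proof of Theorem~\ref{mom}}\label{appB}

The off-diagonal entries of $J$ are bounded by $CT$, and $J_{FF}\ge\lambda_T\Id$. Hence
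the diagonal part of $J_{FF}$ is at most $(1+CT/\lambda_T)J_{FF}$. This and \eqref{B} give
\[
B^2\le\Big(1+\frac{CT}{\lambda_T}\Big)\Big(1+\max_{j\in F}\frac{r_j^2}{J_{jj}}\Big),\qquad
|\xi|^2=\sup_{h\ne0}\frac{(h\cdot M_F)^2}{\|h\|_J^2}\le B^2\sum_{j\in F}\frac{M_j^2}{J_{jj}} .
\]
By Theorem~\ref{erg}(c), it is enough to prove the bound on $\PP(\tau_i>T)$ and to show
that $r_j^2/J_{jj}$ and $M_j^2/J_{jj}$ have bounded moments on $\{\tau_j>T\}$. For $j>K$
the latter follows from $\lambda_T\le J_{jj}\le CT$ and the Burkholder--Davis--Gundy
inequality.

Fix $i\le K$ and put
\[
\delta=\theta_i-1,\qquad b=T+\log(1/x_i),\qquad \rho=\frac{b^2}{1+|\delta|b}\ge r_i^2 .
\]
By \eqref{Y} and Theorem~\ref{erg}(a), $Y_i/b$ has bounded moments. By Lemma~\ref{kappa}
and compactness, there is $\eta\in(0,\frac12)$ such that $\kappa_i\ge\eta$ on
$\cK\cap\{\delta\ge-\eta\}$.

\medskip\noindent\emph{Step 1: an exceptional event.} Define
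$\Omega=\{\tau_i>T,\ Y_i\ge\eta b/2\}$ if $\delta\ge-\eta$, and $\Omega=\emptyset$
otherwise. We claim that
\begin{equation}\label{exc}
\PP_x(\{\tau_i>T\}\setminus\Omega)\le Ce^{-cb}.
\end{equation}
If $\delta\ge-\eta$, then $T\kappa_i+\frac12\log(1/x_i)\ge\eta b$, and so
\[
Y_i\ge\eta b+\tfrac12\log X_i(T)-\sum_{k\ne i}(J_{ik}-TI_{ik})\vt_k .
\]
Now \eqref{exc} follows from Theorem~\ref{erg}(a) and (b), because $b^2/T\ge b$.

If $\delta<-\eta$, put $\alpha=\eta/2$. There is $\eps_0>0$ such that
\[
\mathcal Lx_i^\alpha=\tfrac\alpha2x_i^{\alpha-1}\{\delta+\alpha+O(x_i)\}\le-1
\qquad\text{for }0<x_i\le\eps_0 .
\]
Let $\varsigma$ be the minimum of $1$ and the exit time of $X_i$ from $(0,\eps_0)$. For
$x_i<\eps_0$, localisation and Fatou's lemma give
$\EE_x[X_i(\varsigma)^\alpha+\varsigma]\le x_i^\alpha$. On $\{\tau_i>1\}$, either
$\varsigma=1$ or $X_i(\varsigma)=\eps_0$. Hence $\PP_x(\tau_i>1)\le Cx_i^\alpha$, and this
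bound is trivial for $x_i\ge\eps_0$. Combining it with the lower bound in
Theorem~\ref{erg}(a), we get $\PP_y(\tau_i\le2)\ge c$ for every $y\in\Delta$. The Markov
property gives $\PP_x(\tau_i>T)\le Cx_i^\alpha e^{-cT}\le Ce^{-cb}$, which proves
\eqref{exc}.

On $\Omega$, the process $\beta_i(t)+\delta t$ reaches the level $\eta b/2$, by
\eqref{key}. For $\delta<0$ this has probability $e^{-\eta|\delta|b}$. Together with
\eqref{exc} and $|\delta|<1$, this shows that $\PP_x(\tau_i>T)\le Ce^{-c|\delta|T}$ for
$\delta<0$, as required.

\medskip\noindent\emph{Step 2: negative moments of the information.} Let
$0<\eps\le\eta/4$. On $\Omega\cap\{J_{ii}\le\eps\rho\}$ we have
$|\delta|J_{ii}\le\eta b/4$ and $J_{ii}\le\eps b^2$. By \eqref{key},
\[
\PP_x(\Omega,\ J_{ii}\le\eps\rho)\le\PP\Big(\sup_{t\le\eps b^2}\beta_i(t)\ge\eta b/4\Big)
\le e^{-\eta^2/(32\eps)} .
\]
On $\{\tau_i>T\}\setminus\Omega$ we use $\rho/J_{ii}\le b^2/\lambda_T$, together with
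\eqref{exc}, Theorem~\ref{erg}(c) and the Cauchy--Schwarz inequality. It follows that
$\rho/J_{ii}$, and hence $r_i^2/J_{ii}$, has bounded moments on $\{\tau_i>T\}$.

\medskip\noindent\emph{Step 3: the self-normalised score.} Let
$E=\sup_t(|\delta\beta_i(t)|-\delta^2t/2)$. Then $\PP(E>y)\le2e^{-y}$. On $\{\tau_i>T\}$,
\eqref{key} gives
\[
\delta^2J_{ii}=\delta Y_i-\delta M_i\le|\delta Y_i|+E+\delta^2J_{ii}/2,
\]
and so
\begin{equation}\label{upper}
\delta^2J_{ii}\le2|\delta Y_i|+2E .
\end{equation}
If $|\delta|b\le1$, then $b^2\le2\rho$, and \eqref{key} and \eqref{upper} give
\[
\frac{M_i^2}{J_{ii}}\le\frac{2Y_i^2}{J_{ii}}+2\delta^2J_{ii}
\le4\Big(\frac{Y_i}b\Big)^2\frac{\rho}{J_{ii}}+\frac{4|Y_i|}b+4E .
\]
If $|\delta|b>1$, then $\rho\ge b/(2|\delta|)$, and \eqref{upper} gives
$J_{ii}/\rho\le4|Y_i|/b+4E$. By Brownian scaling,
$E'=\sup_t\sqrt\rho\,|\beta_i(t)|/(\rho+t)$ has the law of $\sup_t|\beta_i(t)|/(1+t)$, which
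has all moments. Then
\[
\frac{M_i^2}{J_{ii}}\le E'^2\Big(1+\frac{J_{ii}}\rho\Big)^2\frac\rho{J_{ii}} .
\]
In both cases the right-hand side has bounded moments on $\{\tau_i>T\}$, by Step~2. This
completes the proof.\qed

\end{document}
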